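\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\avg}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Arnold tongues determine the equation\\ of a Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $\mu\dot x=f(x)+a+b\cos t$ models a Josephson junction with current--phase relation $f$ under microwave irradiation. We prove that, for a single value of $\mu$, the boundaries of its integer Arnold tongues determine an arbitrary continuous function $f$ up to a shift and a reflection. In the analytic case they determine the waveform of the current as well. The proof rests on Airy asymptotics of the tongues. We also answer a question of Klimenko and Romaskevich on inflection points of the boundaries.
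\end{abstract}

\section{Introduction}

The subject of this paper is the family of differential equations
\begin{equation}\label{eq:main}
\frac{dx}{dt}=\frac{f(x)+a+bg(t)}{\mu},\qquad a\in\R,\quad b>0,
\end{equation}
where $f$ and $g$ are continuous $2\pi$-periodic functions with zero averages. It describes an overdamped Josephson junction \cite{Lik}. Here $x$ is the phase difference, $a$ and $bg(t)$ are the direct and the alternating parts of the current, and $f$ is, up to sign, the \emph{current--phase relation} of the junction. The frequency $\mu>0$ is fixed throughout. The case $f(x)=\cos x$, $g(t)=\cos t$ is called \emph{the Josephson equation}.

\begin{definition}\label{def:tongue}
For $k\in\Z$ the \emph{Arnold tongue} $E_k$ is the set of points $(a,b)$ for which \eqref{eq:main} has a solution with $x(t+2\pi)=x(t)+2\pi k$. Its \emph{left} and \emph{right boundaries} are the functions
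\[
a_k^-(b)=\inf\{a:(a,b)\in E_k\},\qquad a_k^+(b)=\sup\{a:(a,b)\in E_k\}.
\]
\end{definition}

If $f$ is Lipschitz, $E_k$ is the set where the rotation number equals $k$. The intervals $[a_k^-(b),a_k^+(b)]$ are observed as plateaus of the current--voltage curve and are known as \emph{Shapiro steps}. Shifts of $x$ and $t$, and the reversal $(x,t)\mapsto(-x,-t)$, do not change the tongues. Thus the pairs $(f,g)$ and
\begin{equation}\label{eq:sym}
\bigl(f(\varsigma x+c),\ g(\varsigma t+d)\bigr),\qquad \varsigma=\pm1,\quad c,d\in\R,
\end{equation}
have the same tongues.

Most of the mathematical work concerns the Josephson equation, which reduces to a Riccati equation. Its tongues with non-integer rotation numbers have empty interior \cite{BKT}. Klimenko and Romaskevich \cite{KR} proved that for $b\to\infty$ the boundaries of $E_k$ approach the curves $a=k\mu\pm J_k(b/\mu)$, as was predicted in \cite{SJH}. Bibilo and Glutsyuk \cite{BG} proved that the two boundaries meet only on the line $a=k\mu$. See \cite{G23,G26} for further results on the geometry of the tongues. For an analytic $f$ which is not a single harmonic, a suitable forcing opens all the rational tongues \cite{GR}.

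In real junctions $f$ is often far from sinusoidal and is not known in advance \cite{GKI}. Shapiro steps are a standard experimental probe of it, see for instance \cite{Sel}. This raises the inverse problem: \emph{do the tongues determine the equation?} We know of no earlier uniqueness theorem for this problem. We show that the answer is positive for every continuous $f$, with no assumption of smallness, smoothness or genericity. One frequency is enough, only integer tongues are needed, and only one boundary of each.

\section{Main results}

\begin{definition}
A forcing $g\in C^2$ is \emph{admissible} if it attains its minimum at only one point $t_0$ of the circle and $g''(t_0)>0$. We write $g(t_0)=-m$ and $g''(t_0)=2\varkappa$.
\end{definition}

The function $\cos t$ is admissible, with $t_0=\pi$, $m=1$, $\varkappa=1/2$. The estimates of \cite{KR} hold in a domain $|a|\le C\sqrt{b\mu}$. We look instead at the place where a tongue of large order crosses the line $a=mb$. Put
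\begin{equation}\label{eq:scales}
s=b/\mu,\qquad h=(\varkappa s)^{-1/3},\qquad \sigma=h\,(k-ms),
\end{equation}
and
\begin{equation}\label{eq:W}
W_f(x,\sigma)=\frac1{2\pi}\int_{-\infty}^{\infty}f\Bigl(x+\sigma\tau+\frac{\tau^3}3\Bigr)d\tau .
\end{equation}
The integral converges uniformly in $x$ (Lemma~\ref{lem:parts}). If $f_n$ are the Fourier coefficients of $f$, those of $W_f(\,\cdot\,,\sigma)$ are $f_n|n|^{-1/3}\Ai(|n|^{2/3}\sigma)$, $n\ne0$, where $\Ai$ is the Airy function.

\begin{theorem}\label{thm:airy}
Let $g$ be admissible. If $k$ and $b$ tend to $+\infty$ so that $\sigma$ stays bounded, then
\begin{align*}
a_k^-(b)&=k\mu-h\max_xW_f(x,\sigma)+o(h),\\
a_k^+(b)&=k\mu-h\min_xW_f(x,\sigma)+o(h).
\end{align*}
\end{theorem}

We say that two equations \emph{have the same steps} if their right boundaries $a_k^+$ coincide for infinitely many $k>0$, or their left boundaries do. The next theorem is the main one.

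\begin{theorem}\label{thm:f}
Let $g$ be admissible, for example $g(t)=\cos t$, and let $f$ and $\tilde f$ be continuous. If the equations \eqref{eq:main} given by $(f,g)$ and $(\tilde f,g)$ have the same steps, then $\tilde f(x)=f(\pm x+c)$ for some sign and some $c\in\R$.
\end{theorem}

For even $g$ the converse holds by \eqref{eq:sym}. The proof uses only that the boundaries agree up to $o(k^{-1/3})$ in the zone $|mb-k\mu|\le\sqrt k$. For the Josephson equation $h\Ai(\sigma)=J_k(b/\mu)+o(h)$. So the Bessel law for the boundaries, taken near the line $a=b$, \emph{characterizes} the sinusoidal current--phase relation.

The forcing need not be known either. In that case we normalize $f$ to have least period $2\pi$.

\begin{theorem}\label{thm:fg}
Let $f,\tilde f$ be continuous with least period $2\pi$, and let $g,\tilde g$ be admissible. If the equations given by $(f,g)$ and $(\tilde f,\tilde g)$ have the same steps, then $\tilde f(x)=f(\pm x+c)$. If, moreover, $f$, $g$ and $\tilde g$ are real analytic, then the pair $(\tilde f,\tilde g)$ is of the form \eqref{eq:sym}.
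\end{theorem}

Thus in the analytic class the tongues are a complete invariant of the equation. For a general smooth forcing this is false, see Section~\ref{sec:gen}. We prove uniqueness only, and make no claim about stability of the reconstruction.

The zone of Theorem~\ref{thm:airy} also contains the answer to a question from \cite[\S2]{KR}. Numerical pictures suggested that the right boundaries of the tongues of the Josephson equation have inflection points on the line $b=a-1$. It turns out that they approach a parallel line very close to it.

\begin{theorem}\label{thm:infl}
For the Josephson equation and all sufficiently large $k$, the curve $a=a_k^+(b)$ has exactly one inflection point $(a_k,b_k)$ with $|b_k-k\mu|\le\mu(k/2)^{1/3}$. For every $\mu$,
\[
\lim_{k\to\infty}(a_k-b_k)=\frac{3\sqrt3}{4\pi}\,\Gamma\Bigl(\frac23\Bigr)^3=1.0266\ldots
\]
\end{theorem}

Here is the idea of the proof of Theorem~\ref{thm:f}. By Theorem~\ref{thm:airy} the steps give one real function $\max_xW_f(x,\sigma)$, which seems too little to recover all the complex numbers $f_n$. As $\sigma\to+\infty$, it expands into a series of monomials in the functions $\Ai(n^{2/3}\sigma)$. Many monomials decay at the same exponential rate. But the asymptotic series of the Airy function diverges, and because of this no combination of such monomials can decay at a faster exponential rate. So the coefficient of \emph{each} monomial is determined by the steps. The linear terms give the even part of $f$ with respect to a certain point, and the quadratic terms give the odd part up to a sign.

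Section~\ref{sec:est} contains the estimates of oscillatory integrals. The theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:gen} we extend Theorem~\ref{thm:f} to junctions with capacitance.

\section{Estimates of the integrals}\label{sec:est}

Fix $k$ and $b$, and put
\[
\phi(t)=\int_{t_0}^t\bigl(k+sg(t')\bigr)dt',\qquad
\avg y=\frac1{2\pi}\int_{t_0-\pi}^{t_0+\pi}f\bigl(y(t)+\phi(t)\bigr)dt .
\]
A $2\pi$-periodic function $y$ is called \emph{locked} if
\begin{equation}\label{eq:locked}
\mu\dot y=f(y+\phi)-\avg y .
\end{equation}
Constants in this section may depend on $f$, $g$ and $\mu$, but not on $y$.

\begin{lemma}\label{lem:locked}
A point $(a,b)$ lies in $E_k$ if and only if $a=k\mu-\avg y$ for some locked $y$. Every locked function satisfies $|\dot y|\le L:=2\max|f|/\mu$. For every $y_0\in\R$ there is a locked function with $y(t_0)=y_0$.
\end{lemma}

\begin{proof}
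The substitution $x=y+\phi$ turns \eqref{eq:main} into $\mu\dot y=f(y+\phi)+a-k\mu$. Since $\phi(t+2\pi)=\phi(t)+2\pi k$, the condition in Definition~\ref{def:tongue} says that $y$ is periodic. Averaging over a period gives the first claim, and the second is clear from \eqref{eq:locked}.

The periodic $L$-Lipschitz functions with $y(t_0)=y_0$ form a convex compact set in $C^0$. Send $y$ to the function $Y$ with $\mu\dot Y=f(y+\phi)-\avg y$ and $Y(t_0)=y_0$. This is a continuous map of the set into itself, so it has a fixed point by Schauder's theorem.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $|\dot y|\le L$ on an interval $I$, and let $\phi$ be any $C^2$ function with $\dot\phi\ne0$ on $I$. Then
\[
\Bigl|\int_If(y+\phi)\,dt\Bigr|\le C\Bigl(\max_I\frac1{|\dot\phi|}+\int_I\frac{|\ddot\phi|}{\dot\phi^2}\,dt+\int_I\frac{dt}{|\dot\phi|}\Bigr).
\]
\end{lemma}

\begin{proof}
A primitive $\mathcal F$ of $f$ is bounded, and
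\[
f(y+\phi)=\frac1{\dot\phi}\,\frac d{dt}\mathcal F(y+\phi)-\frac{\dot y\,f(y+\phi)}{\dot\phi}.
\]
Integrate the first term by parts.
\end{proof}

From now on $g$ is admissible. In the zone of Theorem~\ref{thm:airy} the integral $\avg y$ is concentrated near $t_0$.

\begin{proposition}\label{prop:one}
If $s\to\infty$ and $\sigma$ stays bounded, then for all locked $y$, uniformly,
\[
\avg y=h\,W_f(y(t_0),\sigma)+o(h).
\]
\end{proposition}

\begin{proof}
Put $t=t_0+h\tau$. Admissibility gives $g+m\ge c(t-t_0)^2$ and $|g'|\le C|t-t_0|$ for $|t-t_0|\le\pi$, with $c>0$. Since $\dot\phi=\sigma/h+s(g+m)$, for large $R$ and $|\tau|\ge R$ we have
\[
\dot\phi\ge c'\tau^2/h,\qquad |\ddot\phi|\le C|\tau|/h^2 .
\]
By Lemma~\ref{lem:parts} this part of the period contributes $O(h/R^2+h^2/R)$.

For fixed $R$ and $|\tau|\le R$ we have $y(t)=y(t_0)+o(1)$ and $\phi(t)=\sigma\tau+\tau^3/3+o(1)$. As $f$ is uniformly continuous, this part contributes
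\[
\frac h{2\pi}\int_{-R}^Rf\bigl(y(t_0)+\sigma\tau+\tau^3/3\bigr)d\tau+o(h).
\]
Let $s\to\infty$ and then $R\to\infty$.
\end{proof}

To recover the forcing we need the neighbouring zone, where $\dot\phi$ has two simple zeros. Choose $v_*\in(-m,0)$ so that for $v\in(-m,v_*)$ the equation $g(t)=v$ has exactly two roots $t_1<t_0<t_2$ in $[t_0-\pi,t_0+\pi]$, both simple. Put
\[
c_j(v)=\Bigl|\frac{g'(t_j)}2\Bigr|^{-1/2},\qquad S(v)=\int_{t_1}^{t_2}(v-g)\,dt,
\]
\[
F_\pm(x)=\frac1{2\pi}\int_{-\infty}^\infty f(x\pm u^2)\,du,\qquad
\Lambda_{c_1,c_2}(\vartheta)=\max_x\bigl[c_1F_-(x+\vartheta)+c_2F_+(x)\bigr].
\]
The Fourier coefficients of $F_\pm$ are $f_ne^{\pm i\pi\sgn(n)/4}/(2\sqrt{\pi|n|})$, $n\ne0$.

\begin{proposition}\label{prop:two}
If $s\to\infty$ and $v=-k/s$ stays in a compact subset of $(-m,v_*)$, then
\[
\sqrt s\,\bigl(k\mu-a_k^-(b)\bigr)=\Lambda_{c_1,c_2}\bigl(sS(v)\bigr)+o(1).
\]
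The same holds for $\sqrt s\,(a_k^+(b)-k\mu)$ with $f$ replaced by $-f$.
\end{proposition}

\begin{proof}
Now $\dot\phi=s(g-v)$, so $|\dot\phi|\ge cs\min_j|t-t_j|$ and $|\ddot\phi|\le Cs$. By Lemma~\ref{lem:parts}, the integral of $f(y+\phi)$ over any interval at distance at least $Rs^{-1/2}$ from $t_1$ and $t_2$ is $O(s^{-1/2}/R+s^{-1}\ln s)$. For $t=t_j+c_js^{-1/2}u$ with bounded $u$ we have $\phi(t)=\phi(t_j)+(-1)^ju^2+o(1)$. As in the previous proof,
\[
\sqrt s\,\avg y=c_1F_-\bigl(y(t_1)+\phi(t_1)\bigr)+c_2F_+\bigl(y(t_2)+\phi(t_2)\bigr)+o(1).
\]
The same bounds with a fixed $R$, together with \eqref{eq:locked}, give $y(t_j)=y(t_0)+O(s^{-1/2})$. Finally, $\phi(t_1)-\phi(t_2)=sS(v)$, and by Lemma~\ref{lem:locked} the value $y(t_0)$ is arbitrary.
\end{proof}

We turn to the Airy function itself. Let $K=K_{1/3}$ be the Macdonald function and let $\chi(\zeta)=\sqrt{2\zeta/\pi}\,e^\zeta K(\zeta)$. We use the following facts \cite[9.6.1, 10.40.2, 10.34.2]{DLMF}. For $\sigma>0$,
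\begin{equation}\label{eq:AiK}
n^{-1/3}\Ai(n^{2/3}\sigma)=\frac1\pi\sqrt{\frac\sigma3}\;K(n\zeta),\qquad \zeta=\frac23\sigma^{3/2}.
\end{equation}
In the sector $|\arg\zeta|\le\pi$ the function $\chi$ tends to $1$ at infinity and to $0$ at zero, so it is bounded. The relation $K(\zeta e^{i\pi})+K(\zeta e^{-i\pi})=K(\zeta)$ gives its jump across the negative axis:
\begin{equation}\label{eq:jump}
\chi(\zeta e^{i\pi})-\chi(\zeta e^{-i\pi})=ie^{-2\zeta}\chi(\zeta),\qquad\zeta>0 .
\end{equation}

The next lemma is an asymptotic form of the algebraic independence of Bessel functions with different scalings, which goes back to Siegel and Kolchin \cite{Kol}. Taking the jump across a Stokes ray, as we do in the proof, is a familiar device of resurgence theory.

\begin{lemma}\label{lem:indep}
Let $Q$ be a polynomial in $N$ variables and put
\[
R_Q(\zeta)=Q\bigl(\chi(\zeta),\chi(2\zeta),\dots,\chi(N\zeta)\bigr).
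\]
If $R_Q(\zeta)=O(e^{-c\zeta})$ as $\zeta\to+\infty$ for some $c>0$, then $Q=0$.
\end{lemma}

\begin{proof}
Let $R\not\equiv0$ be bounded and holomorphic in the upper or the lower half-plane and continuous up to the real axis. Then $\int_\R(1+t^2)^{-1}\ln|R(t)|\,dt>-\infty$, see \cite[Ch.~III]{Koo}. Hence, if $R_Q$ decays exponentially along one of the rays $\arg\zeta=0$ or $\arg\zeta=-\pi$, it vanishes in the lower half-plane, and so in the whole sector $|\arg\zeta|\le\pi$.

Suppose that the lemma fails, and take $Q\ne0$ of least degree with $R_Q\equiv0$. It is not a constant. Let $n$ be the least index of a variable on which $Q$ depends. By \eqref{eq:jump} and Taylor's formula, as $\zeta\to+\infty$,
\[
0=R_Q(\zeta e^{i\pi})-R_Q(\zeta e^{-i\pi})
=ie^{-2n\zeta}\chi(n\zeta)\,R_{\partial_nQ}(\zeta e^{-i\pi})+O\bigl(e^{-(2n+2)\zeta}\bigr).
\]
So $R_{\partial_nQ}$ decays exponentially along the ray $\arg\zeta=-\pi$, and $R_{\partial_nQ}\equiv0$. But $\partial_nQ$ is a nonzero polynomial of smaller degree than $Q$, a contradiction.
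\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:airy}}]
By Lemma~\ref{lem:locked}, $k\mu-a_k^-$ and $k\mu-a_k^+$ are the supremum and the infimum of $\avg y$ over locked $y$, and $y(t_0)$ takes all real values. Apply Proposition~\ref{prop:one}.
\end{proof}

In the proofs of Theorems~\ref{thm:f} and~\ref{thm:fg} we assume that the left boundaries coincide. For the right ones, replace $f$ by $-f$ in the limit formulas of Theorem~\ref{thm:airy} and Proposition~\ref{prop:two}. The index $k$ runs over the infinite set for which the boundaries coincide. Put
\[
u_n(x)=f_ne^{inx}+f_{-n}e^{-inx},\qquad
N_f(\zeta)=\max_x\sum_{n\ge1}K(n\zeta)\,u_n(x).
\]
By \eqref{eq:AiK}, for $\sigma>0$,
\begin{equation}\label{eq:WN}
\max_xW_f(x,\sigma)=\frac1\pi\sqrt{\frac\sigma3}\;N_f\Bigl(\frac23\sigma^{3/2}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:f}}]
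Fix $\sigma>0$. For each $k$ choose $b$ which gives this value of $\sigma$ in \eqref{eq:scales}, and let $k\to\infty$. Theorem~\ref{thm:airy} and \eqref{eq:WN} show that $N_f=N_{\tilde f}$. The theorem now follows from the next proposition.
\end{proof}

\begin{proposition}\label{prop:N}
If $N_f(\zeta)=N_{\tilde f}(\zeta)$ for all large $\zeta$, then $\tilde f(x)=f(\pm x+c)$.
\end{proposition}

\begin{proof}
1. Let $f\not\equiv0$, let $p$ be the least index with $u_p\not\equiv0$, and let $r=\max u_p$. Then
\begin{equation}\label{eq:lead}
N_f(\zeta)\sim rK(p\zeta),\qquad\zeta\to+\infty .
\end{equation}
So the numbers $p$ and $r$ are the same for $f$ and $\tilde f$. For the same reason, $f\equiv0$ forces $\tilde f\equiv0$.

2. For a complex sequence $\mathbf c=(c_n)_{n>p}$ with $|c_n|\le2$ put
\[
U(x;w,\mathbf c)=u_p(x)+\sum_{n>p}c_nw^{n-p}u_n(x).
\]
The coefficients $f_n$ are bounded. Hence $U$ is holomorphic for $|\im x|<1$, $|w|<e^{-2}$, and $U-u_p=O(|w|)$ there, uniformly in $\mathbf c$.

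The function $u_p$ has $p$ points of maximum on the circle, all nondegenerate. Let $x_*$ be one of them. By Rouch\'e's theorem there is $w_0>0$, independent of $\mathbf c$, such that for $|w|\le w_0$ the function $U$ has exactly one critical point near $x_*$. The critical value
\[
H(w,\mathbf c)=\sum_{j\ge0}P_j(\mathbf c)\,w^j
\]
is holomorphic in $w$ and uniformly bounded, so $|P_j(\mathbf c)|\le Cw_0^{-j}$. Solving the equation $\partial_xU=0$ order by order in $w$ shows that $P_j$ is a polynomial in $c_{p+1},\dots,c_{p+j}$. For real $\mathbf c$ and small real $w$, the maximum of $U$ over the circle is one of the $p$ critical values obtained in this way.

3. We have
\[
\frac{N_f(\zeta)}{K(p\zeta)}=\max_xU\bigl(x;e^{-\zeta},\mathbf c(\zeta)\bigr),\qquad
c_n(\zeta)=\sqrt{\frac pn}\;\frac{\chi(n\zeta)}{\chi(p\zeta)},
\]
and $|c_n(\zeta)|\le2$ when $\re\zeta$ is large. Each function $H(e^{-\zeta},\mathbf c(\zeta))$ is holomorphic in such a half-plane. The same construction applies to $\tilde f$, and we mark its objects by a tilde.

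For every large real $\zeta$ one of the $p$ critical values for $f$ equals one of the $p$ critical values for $\tilde f$. There are finitely many pairs, so by analyticity some pair $x_*,\tilde x_*$ satisfies
\begin{equation}\label{eq:HH}
H\bigl(e^{-\zeta},\mathbf c(\zeta)\bigr)=\tilde H\bigl(e^{-\zeta},\mathbf c(\zeta)\bigr)
\end{equation}
for all large $\zeta$. Shift $f$ and $\tilde f$ so that $x_*=\tilde x_*=0$. Then $u_p=\tilde u_p=r\cos px$.

4. We claim that $P_j=\tilde P_j$ as polynomials, for all $j$. Otherwise take the least $j$ with $P=P_j-\tilde P_j\ne0$. By \eqref{eq:HH} and the bounds on the coefficients, $P(\mathbf c(\zeta))=O(e^{-\zeta})$. On the other hand, $\chi(p\zeta)^{\deg P}P(\mathbf c(\zeta))=R_Q(\zeta)$ for a nonzero polynomial $Q$, the homogenization of $P$ with rescaled variables. This contradicts Lemma~\ref{lem:indep}.

5. Take $\mathbf c$ with finitely many nonzero terms and put $z_n=c_nw^{n-p}$. Then $H$ is the critical value of $r\cos px+\sum z_nu_n(x)$ near $x=0$, so
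\[
H=r+\sum_nz_nu_n(0)+\frac1{2rp^2}\Bigl(\sum_nz_nu_n'(0)\Bigr)^2+O(|z|^3).
\]
By step 4, $H$ and $\tilde H$ have the same Taylor coefficients in $z$. Therefore
\[
\tilde u_n(0)=u_n(0),\qquad \tilde u_n'(0)\,\tilde u_l'(0)=u_n'(0)\,u_l'(0)\qquad(n,l>p).
\]
The second equalities mean that $\tilde u_n'(0)=\varsigma u_n'(0)$ with one sign $\varsigma$ for all $n$. Since $u_n(x)=u_n(0)\cos nx+n^{-1}u_n'(0)\sin nx$, we get $\tilde u_n(x)=u_n(\varsigma x)$ for all $n$. Thus $\tilde f(x)=f(\varsigma x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:fg}}]
1. First we show that $m=\tilde m$. Suppose, say, that $m>\tilde m$. Let $k\to\infty$ with $\sigma=1$ for the first equation. Then $k\mu-a_k^-\sim h\max W_f(\,\cdot\,,1)$, and this maximum is positive because $W_f(\,\cdot\,,1)$ is a nonzero function with zero average. For the second equation, $k+s\tilde g\ge(m-\tilde m)s/2$ on the whole period. Lemmas~\ref{lem:locked} and~\ref{lem:parts} give $k\mu-\tilde a_k^-=O(1/s)=o(h)$, a contradiction.

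2. Now $\tilde h=\lambda h$ and $\tilde\sigma=\lambda\sigma$ with $\lambda=(\varkappa/\tilde\varkappa)^{1/3}$. Theorem~\ref{thm:airy} and \eqref{eq:WN} give $N_f(\zeta)=\ell N_{\tilde f}(\ell\zeta)$, where $\ell=\lambda^{3/2}$. By \eqref{eq:lead} the orders $p,\tilde p$ of the lowest harmonics satisfy $p=\ell\tilde p$.

Replacing $f(x)$ by $f(qx)$, $q\in\mathbb N$, replaces $N_f(\zeta)$ by $N_f(q\zeta)$. So the functions $f(\tilde px)$ and $\ell\tilde f(px)$ have the same $N$. By Proposition~\ref{prop:N} they coincide up to a shift and a reflection. Their least periods are $2\pi/\tilde p$ and $2\pi/p$, hence $p=\tilde p$ and $\ell=1$. This proves that $\tilde f(x)=f(\pm x+c)$ and $\tilde\varkappa=\varkappa$.

3. Let $f$, $g$, $\tilde g$ be analytic. Applying a symmetry \eqref{eq:sym} to the second equation, we may assume that $\tilde f=f$. The functions $F_\pm$ are analytic and nonconstant, with zero averages. So they attain their maxima $M_\pm>0$ at finitely many points of the circle. Hence $\Lambda_{c_1,c_2}$ is nonconstant, and its maximum is $c_1M_-+c_2M_+$.

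Fix $v$ slightly larger than $-m$. Put $s=s_k+\xi$, where $s_k=-k/v$ and $\xi$ is bounded. Then
\[
sS(-k/s)=s_kS(v)+T(v)\xi+o(1),\qquad T=S-vS'>0 .
\]
Pass to a subsequence along which $s_kS(v)$ and $s_k\tilde S(v)$ converge modulo $2\pi$, to $\vartheta$ and $\tilde\vartheta$. Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:LL}
\Lambda_{c_1,c_2}(\vartheta+T\xi)=\Lambda_{\tilde c_1,\tilde c_2}(\tilde\vartheta+\tilde T\xi),\qquad\xi\in\R .
\end{equation}
This nonconstant continuous function has periods $2\pi/T$ and $2\pi/\tilde T$, so $T/\tilde T$ is rational. The ratio is continuous in $v$, hence constant. As $v\to-m$, both $T$ and $\tilde T$ are equivalent to $2m\sqrt{(v+m)/\varkappa}$. Therefore $T=\tilde T$.

4. We have $T'=-vS''=-v(c_1^2+c_2^2)/2$. Together with the equality of the maxima in \eqref{eq:LL}, this gives
\[
\tilde c_1^2+\tilde c_2^2=c_1^2+c_2^2,\qquad \tilde c_1M_-+\tilde c_2M_+=c_1M_-+c_2M_+ .
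\]
So $(\tilde c_1,\tilde c_2)$ is either $(c_1,c_2)$ or its mirror image in the line spanned by $(M_-,M_+)$. As $v\to-m$, the directions of both vectors tend to that of $(1,1)$. Hence for $v$ close to $-m$ the second case is possible only if $M_-=M_+$, and then $(\tilde c_1,\tilde c_2)=(c_2,c_1)$.

By analyticity in $v$, one of the identities $\tilde c_2=c_2$ and $\tilde c_2=c_1$ holds on an interval. Note that $dt_2/dv=c_2^2/2$ and $dt_1/dv=-c_1^2/2$. Thus $\tilde g(t)=g(t+d)$ or $\tilde g(t)=g(d-t)$ on an interval, and so everywhere. In the first case the theorem is proved.

5. Let $\tilde g(t)=g(d-t)$. If $c_1\equiv c_2$, then $g$ is symmetric about $t_0$ and we are back in the first case. Otherwise it suffices to show that $f(x)=f(c-x)$ for some $c$.

Here $\tilde S=S$, so $\tilde\vartheta=\vartheta$ in \eqref{eq:LL}, and $\Lambda_{c_1,c_2}=\Lambda_{c_2,c_1}$. The ratio $c_1/c_2$ runs over an interval. So for all $\vartheta$, and all $\gamma$ in some open interval,
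\[
\max_x\bigl[\gamma F_-(x+\vartheta)+F_+(x)\bigr]=\max_{x'}\bigl[F_-(x'+\vartheta)+\gamma F_+(x')\bigr].
\]
This function of $(\gamma,\vartheta)$ is locally Lipschitz. Fix $\gamma$ such that it is differentiable at $(\gamma,\vartheta)$ for almost all $\vartheta$. For such $\vartheta$ let $x$ and $x'$ be maximizers. The partial derivatives of the maximum equal those of each bracket at its maximizer. Using also that $x$ and $x'$ are critical points, we obtain
\begin{equation}\label{eq:env}
F_-(x+\vartheta)=F_+(x'),\qquad F_-'(x+\vartheta)=-F_+'(x'),\qquad F_+'(x)=-\gamma F_-'(x+\vartheta).
\end{equation}
Consider the analytic subset
\[
Z=\{(y,y'):F_-(y)=F_+(y'),\ F_-'(y)=-F_+'(y')\}
\]
of the torus. If it were finite, \eqref{eq:env} would leave finitely many values for $x+\vartheta$, then for $x$, and so for $\vartheta$. Hence $Z$ is infinite and contains an analytic arc. Along this arc $y$ is nonconstant, since $F_+$ is nonconstant. Differentiating the first equation of $Z$ and using the second, we find that $y+y'=c$ on the arc. Thus $F_-(y)\equiv F_+(c-y)$. Comparing the Fourier coefficients gives $f(x)=f(c-x)$.
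\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:infl}}]
We need one more term of the asymptotics, and we need it for complex parameters in order to differentiate. In this proof
\[
\eps=1/\mu,\qquad h=(2/k)^{1/3},\qquad s=k-\sigma/h,\qquad a/\mu=k+\delta .
\]
For bounded $\sigma$ these $h$ and $\sigma$ differ from those in \eqref{eq:scales} by factors $1+o(1)$. Note that $b$ is now an affine function of $\sigma$.

1. On each boundary of $E_k$, one of the solutions with $x(0)\in\{0,\pi\}$ satisfies $x(t+2\pi)=x(t)+2\pi k$, see \cite[\S1]{KR}. By reversibility it gains $\pi k$ on each of the segments $[0,\pi]$ and $[\pi,2\pi]$. In particular, $x(\pi)\in\pi\Z$.

Here $W_f=\Ai(\sigma)\cos x$, and $\Ai>0$ on $[-2,2]$. For these $\sigma$, Theorem~\ref{thm:airy} and Proposition~\ref{prop:one} show that on the right boundary $\delta=O(h)$ and $x(\pi)\equiv\pi\pmod{2\pi}$. Put $u=t-\pi$, $X=x-x(\pi)$, and $\Phi(u)=(k+\delta)u-s\sin u$. Then
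\[
\dot X=\dot\Phi-\eps\cos X,\qquad X(0)=0,\qquad X(\pi)=\pi k .
\]
For a suitable function $\varrho>0$, the vector $\varrho\,(e^{iX/2},e^{-iX/2})$ solves the traceless linear system
\begin{equation}\label{eq:lin}
\dot\psi_1=\tfrac i2(\dot\Phi\psi_1-\eps\psi_2),\qquad \dot\psi_2=\tfrac i2(\eps\psi_1-\dot\Phi\psi_2).
\end{equation}

2. Let $\delta$ and $\sigma$ be complex, with $|\delta|\le1$ and $|\sigma|\le2$. Let $\psi$ be the solution of \eqref{eq:lin} that equals $(1,0)$ at $u_*=\pi+i\pi$. The ratio $w=\psi_2/\psi_1$ satisfies
\begin{equation}\label{eq:w}
w(u)=-\frac{i\eps}2\int_u^{u_*}e^{i(\Phi(u')-\Phi(u))}\bigl(1+w(u')^2\bigr)du' .
\end{equation}
Consider the segments $[0,u_*]$ and $[\pi,u_*]$, both directed towards $u_*$. On the first one $0\le\arg\sin(u/2)\le\pi/4$. It follows that on both of them the argument of $(1-\cos u)\,du=2\sin^2(u/2)\,du$ lies in $[\pi/4,3\pi/4]$. Since $\dot\Phi=k(1-\cos u)+O(1/h)$, in the variable $\tau=u/h$ we get $\im d\Phi\ge(c|\tau|^2-C)|d\tau|$. Hence
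\[
\bigl|e^{i(\Phi(u')-\Phi(u))}\bigr|\le C\exp\Bigl(-c'\int_\tau^{\tau'}(1+|\tau''|^2)\,|d\tau''|\Bigr).
\]
For small $h$ the right-hand side of \eqref{eq:w} is therefore a contraction of the ball $\sup|w|\le1$. On both segments $w$ is holomorphic in $(\delta,\sigma)$, and
\begin{equation}\label{eq:wbound}
|w|\le\frac{Ch}{1+|\tau|^2}.
\end{equation}
In particular, $w=O(h^3)$ on $[\pi,u_*]$.

3. Let $\mathcal C$ be the broken line from $0$ through $u_*$ to $\pi$. By \eqref{eq:lin},
\[
\frac{\psi_1(\pi)}{\psi_1(0)}=\exp\frac i2\Bigl(\pi(k+\delta)-\eps\int_{\mathcal C}w\,du\Bigr).
\]
On the right boundary, the Wronskian of $\psi$ and the solution from step 1 equals $\varrho\psi_1e^{-iX/2}(1-we^{iX})$, and it is constant. Compare its arguments at $u=0$ and $u=\pi$. This gives
\begin{equation}\label{eq:delta}
\pi\delta=2\im\ln\frac{1-w(0)}{1-(-1)^kw(\pi)}+\eps\re\int_{\mathcal C}w\,du .
\end{equation}
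No multiple of $2\pi$ appears, because both sides are $O(h)$.

From now on $\re$ and $\im$ stand for the holomorphic extensions of the real and imaginary parts from real $(\delta,\sigma)$. By \eqref{eq:wbound} the right-hand side of \eqref{eq:delta} is $O(h)$ in the whole polydisc. By Rouch\'e's theorem, \eqref{eq:delta} has a unique root $\delta(\sigma)$, which is $O(h)$ and holomorphic for $|\sigma|<2$. For real $\sigma$ it is the right boundary.

4. Put $\varphi(\tau)=\sigma\tau+\tau^3/3$ and
\[
I(\sigma)=\int_0^\infty e^{i\varphi(\tau)}d\tau,\qquad
D(\sigma)=\int_0^\infty\!\!\int_\tau^\infty e^{i(\varphi(\tau')-\varphi(\tau))}d\tau'\,d\tau,
\]
where the integrals are taken along the ray $\arg\tau=\pi/4$. For $\delta=O(h)$ we have $\Phi(h\tau)=\varphi(\tau)+O(h^2(|\tau|+|\tau|^5))$. From \eqref{eq:w}, \eqref{eq:wbound} and dominated convergence,
\[
w(0)=-\frac{i\eps h}2\,I+O(h^3),\qquad \int_{\mathcal C}w\,du=-\frac{i\eps h^2}2\,D+o(h^2).
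\]
Since $\re I=\pi\Ai$, equation \eqref{eq:delta} yields, uniformly for $|\sigma|<2$,
\begin{equation}\label{eq:second}
\delta(\sigma)=\eps h\Ai(\sigma)+\eps^2h^2B(\sigma)+o(h^2),\qquad
B=\frac1{4\pi}\im(I^2+2D).
\end{equation}

5. Let us compute $B''(0)$. Write $\Gamma_j=\Gamma(j/3)$. We have $I(0)=3^{-2/3}\Gamma_1e^{i\pi/6}$, $I'(0)=i\,3^{-1/3}\Gamma_2e^{i\pi/3}$ and $I''(0)=-i$. Hence
\[
\im(I^2)''(0)=-3^{-1/6}(\Gamma_1+\Gamma_2^2).
\]
The substitution $\tau=\lambda\tau'$ gives
\[
D''(0)=-3^{-2/3}\Gamma_1e^{2\pi i/3}\int_0^1\frac{(1-\lambda)^2\,d\lambda}{(1-\lambda^3)^{4/3}} .
\]
The last integral equals $2\Gamma_2^2/\Gamma_1-1$. To see this, expand the square and continue the three beta integrals analytically in the exponent. So $2\im D''(0)=3^{-1/6}(\Gamma_1-2\Gamma_2^2)$, and $B''(0)=-3^{5/6}\Gamma_2^2/(4\pi)$.

By Cauchy's estimates, \eqref{eq:second} may be differentiated in the disc $|\sigma|\le1$:
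\[
\frac{\delta''(\sigma)}{\eps h}=\sigma\Ai(\sigma)+\eps h\bigl(B''(\sigma)+o(1)\bigr).
\]
The Airy function has no zeros in this disc. So $\delta''$ has exactly one zero $\sigma_k$ there, which is simple and real, and $\sigma_k\sim-\eps hB''(0)/\Ai(0)$. Since $\Ai(0)=3^{-2/3}/\Gamma_2$,
\[
a_k-b_k=\mu\bigl(\delta(\sigma_k)+\sigma_k/h\bigr)\longrightarrow-\frac{B''(0)}{\Ai(0)}=\frac{3\sqrt3}{4\pi}\,\Gamma_2^3 .\qedhere
\]
\end{proof}

\section{Generalizations}\label{sec:gen}

The proofs of Theorems~\ref{thm:airy} and~\ref{thm:f} use neither the Riccati equation nor the fact that the Poincar\'e map is a circle homeomorphism. So they apply to a junction with capacitance $\nu\ge0$,
\begin{equation}\label{eq:cap}
\nu\ddot x+\mu\dot x=f(x)+a+b\cos t .
\end{equation}
Its tongues and their boundaries are defined as in Definition~\ref{def:tongue}.

\begin{theorem}\label{thm:cap}
Let $f$ and $\tilde f$ be continuous and not identically zero. If the equations \eqref{eq:cap} given by $(f,\nu)$ and $(\tilde f,\tilde\nu)$ have the same steps, then $\tilde\nu=\nu$ and $\tilde f(x)=f(\pm x+c)$.
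\end{theorem}

\begin{proof}
Let $g$ be the periodic solution of $\nu\dot g+\mu g=\mu\cos t$. It is a sinusoid of amplitude $m=\mu/\sqrt{\mu^2+\nu^2}$, so it is admissible with $\varkappa=m/2$. Define $\phi$ by this $g$, as in Section~\ref{sec:est}. The substitution $x=y+\phi$ leads to \eqref{eq:locked} with the left-hand side $\nu\ddot y+\mu\dot y$.

For a continuous periodic $q$ with zero average, the equation $\nu\dot v+\mu v=q$ has a unique periodic solution. It has zero average, and $|v|\le\max|q|/\mu$. Therefore Lemma~\ref{lem:locked} remains true, with the same proof. Proposition~\ref{prop:one} uses only the bound $|\dot y|\le L$, so Theorem~\ref{thm:airy} holds for \eqref{eq:cap}.

Step 1 of the proof of Theorem~\ref{thm:fg} gives $\tilde m=m$, that is, $\tilde\nu=\nu$. Then $N_f=N_{\tilde f}$ (or $N_{-f}=N_{-\tilde f}$, for right boundaries), and Proposition~\ref{prop:N} applies.
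\end{proof}

Finally, the forcing cannot be recovered without some restriction on it, even when $f(x)=\cos x$. Take a smooth pulse $q(t)$ with zero average and very short support, whose reflection is not a shift of $q$. Extend it $2\pi$-periodically and put
\[
g(t)=\sum_{j\in\{0,1,4\}}q(t-\pi j/3),\qquad \tilde g(t)=\sum_{j\in\{0,1,3\}}q(t-\pi j/3).
\]
No shift or reflection takes $g$ to $\tilde g$. For $f=\cos x$ equation \eqref{eq:main} is the projectivization of a traceless linear system, and $(a,b)$ lies in an integer tongue exactly when the trace of the monodromy has modulus at least $2$.

Let $U$ and $V$ be the transfer matrices over a time $\pi/3$ with and without a pulse. The two monodromies are given by the cyclic words $UUVVUV$ and $UUVUVV$, which are reverses of each other. Such words in two letters have equal traces on $SL_2$, see \cite{Hor}. So the unions of the tongues of the two equations coincide. The numbering of the tongues also agrees, since for fixed $b$ Lemmas~\ref{lem:locked} and~\ref{lem:parts} give $a_k^\pm(b)-k\mu\to0$ as $k\to\infty$. Hence these two different forcings produce the same tongues $E_k$ for all $k$ and all $\mu$.

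\end{document}
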